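# Optimal constants in the difference characterization of Triebel–Lizorkin spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact order in $s$ of the best constants in both inequalities between the $m$-th order difference seminorm $W^s_{p,q}$ and the Triebel–Lizorkin seminorm $\dot F^s_{p,r}$. The result covers all $0<p<\infty$, $1\le q<\infty$, $0<r\le\infty$ and the whole range $\max(0,n/p-n/q)<s<m$. For $1<p,q<\infty$ we also describe the difference seminorm and the harmonic extension seminorm with constants independent of $s$. This answers a question of Brazke, Schikorra and Yung at both ends of the range of $s$, and the questions left open by Dughayshim.

## 1. Introduction

Fix integers $n,m\ge1$ and exponents $0<p<\infty$, $1\le q<\infty$, $0<r\le\infty$. Throughout, $0<s<m$ and $f\in\mathcal S(\mathbb R^n)$. **Constants in $\lesssim$ and $\approx$ never depend on $s$ or $f$.**

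Let $\delta_h^mf(x)=\sum_{\nu=0}^m c_\nu f(x+\nu h)$, where $c_\nu=(-1)^{m-\nu}\binom m\nu$, and let $P_t$ be the Poisson kernel. Put

$$Df(x)=\Big(\int_{\mathbb R^n}\frac{|\delta_h^mf(x)|^q}{|h|^{n+sq}}\,dh\Big)^{1/q},\qquad W(f)=\|Df\|_p,$$

$$E(f)=\Big\|\Big(\int_0^\infty|t^{m-s}\partial_t^mP_t*f|^q\,\frac{dt}t\Big)^{1/q}\Big\|_p .$$

For $m=1$ these are the seminorms $[f]_{W^s_{p,q}}$ and $[f]_{E^s_{p,q}}$ of [D].

Write $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. Fix a radial $\varphi\in\mathcal S$ with $\hat\varphi=1$ for $|\xi|\le5/4$ and $\hat\varphi=0$ for $|\xi|\ge3/2$. Let $S_k$ have symbol $\hat\varphi(2^{-k}\xi)$, let $\Delta_j=S_j-S_{j-1}$, and put

$$F_r(f)=[f]_{\dot F^s_{p,r}}=\|(2^{js}\Delta_jf)_j\|_{L^p(\ell^r)} .$$

Set $s_0=n/p-n/q$, and call $s$ *admissible* if $\max(0,s_0)<s<m$. For such $s$, $F_r(f)$ is finite. Finally, let

$$N_0=\Big\lceil\frac1s\Big\rceil,\quad N_1=\Big\lceil\frac1{m-s}\Big\rceil,\quad N=\max(N_0,N_1),\quad \Theta=\begin{cases}(s-s_0)^{-1/p},&p<q,\\0,&p\ge q.\end{cases}$$

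### Known results

For fixed $s$, the equivalence of $W$ and $F_q$ is classical; see Stein [St], Triebel [T], Seeger [Se] and Prats [Pr]. Weak-type estimates at $s=s_0$ are due to Fefferman [F] and Wang [Wa].

For $m=1$, $1<p=q<\infty$ and $r\in\{2,q\}$, Brazke, Schikorra and Yung [BSY] proved

$$W\lesssim N^{\frac1q+(\frac12-\frac1r)_+}F_r\quad(r\le q),\qquad W\gtrsim N^{\frac1q-(\frac1r-\frac12)_+}F_r\quad(r\ge q).\tag{1.1}$$

They credit the upper bound for $r=q$ to Gu and Yung. Domínguez and Milman [DM] gave proofs by interpolation. In [BSY, §1.6] it is asked what happens for $p\ne q$, both as $s\downarrow0$ and as $s\uparrow1$.

The best answer I know of is that of Dughayshim [D]. He proved (1.1) for $m=1$, $1<p,q<\infty$ and $r\in\{2,q\}$, when $s\in(\theta,1)$ for a fixed $\theta>|s_0|$. He also proved analogous bounds for $E$. He showed that $W\lesssim E$ on $(\theta,1)$, and obtained the converse for $q=2$. He left three questions open:

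1. Is the dual condition $s>-s_0$ needed?
2. Is $W\approx E$ uniformly for $s\in(1/2,1)$ with $s>|s_0|$?
3. Is $\lim_{s\uparrow1}(1-s)^{1/q}E(f)$ a constant multiple of $\|\nabla f\|_p$?

Mohanta [Mo] and Hu, Li, Yang and Yuan [HLYY1, HLYY2] compare $W$ with norms of integer order. Their results include Bourgain–Brezis–Mironescu formulas and Gagliardo–Nirenberg inequalities with sharp dependence on $s$. A change of exponent at $p=1$ occurs in that problem too [HLYY1].

### New results

Let $U_r(s)$ and $L_r(s)$ be the supremum and the infimum of $W(f)/F_r(f)$ over nonzero $f\in\mathcal S$.

**Theorem A.** *Let $0<p<\infty$, $1\le q<\infty$, $0<r\le\infty$, and let $s$ be admissible. Then $U_r(s)=\infty$ for $r>q$, and $L_r(s)=0$ for $r<q$. For $r\le q$,*

$$U_r(s)\approx N^{\frac1q+(\frac12-\frac1r)_+}+\Theta .$$

*For $r\ge q$,*

$$L_r(s)\approx\begin{cases}N^{\frac1q-(\frac1r-\frac12)_+},&p>1\text{ and }r>1,\\ 1,&p\le1\text{ or }r=1.\end{cases}$$

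In particular, the dual condition is unnecessary. For $p,q>1$ we can close the gap between the two bounds in (1.1) by changing the Fourier-analytic seminorm. For a sequence $a=(a_j)_{j\in\mathbb Z}$ and an integer $K\ge1$, put

$$\beta_{K,\tau}(a)=\Big(\sum_{k\in\mathbb Z}\Big(\sum_{j=k+1}^{k+K}|a_j|^2\Big)^{\tau/2}\Big)^{1/\tau},\qquad X_{K,\tau}(f)=\big\|\beta_{K,\tau}\big((2^{js}\Delta_jf)_j\big)\big\|_p,$$

and write $X_K=X_{K,q}$. Also put

$$f^\sharp(x)=\sup_{k\in\mathbb Z}2^{ks}\Big(\frac1{|B(x,2^{-k})|}\int_{B(x,2^{-k})}|f-S_kf|^q\Big)^{1/q}.$$

**Theorem B.** *Let $1<p,q<\infty$. Then $E(f)\approx X_{N_1}(f)$ for $0<s<m$. For admissible $s$,*

$$W(f)\approx\begin{cases}X_N(f),&p\ge q,\\ X_N(f)+\|f^\sharp\|_p,&p<q.\end{cases}$$

*In the second case, $\|f^\sharp\|_p\lesssim(s-s_0)^{-1/p}F_\infty(f)$.*

**Corollary C.** *For $1<p,q<\infty$ and admissible $s$,*

$$\sup_{f\ne0}\frac{W(f)}{E(f)}\approx s^{-1/\min(2,q)}+\Theta,\qquad \inf_{f\ne0}\frac{W(f)}{E(f)}\approx s^{-1/\max(2,q)}.$$

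Thus $W\approx E$ uniformly on $(\theta,m)$ for every $\theta>\max(0,s_0)$. Question 2, as posed, has the answer yes if $s_0<1/2$ and no if $1/2\le s_0<1$.

**Theorem D.** *(a) If $p<q$ and $s_0<m$, then*

$$\lim_{s\downarrow s_0}(s-s_0)^{1/p}W(f)=\Big(\frac{|\mathbb S^{n-1}|}p\Big)^{1/p}\Big(\sum_{\nu=1}^m\binom m\nu^q\nu^{s_0q}\Big)^{1/q}\|f\|_q .$$

*(b) If $1<p,q<\infty$, then*

$$\lim_{s\uparrow m}(m-s)^{1/q}E(f)=q^{-1/q}\|(-\Delta)^{m/2}f\|_p .$$

*For $m=1$, this is a constant multiple of $\|\nabla f\|_p$ if and only if $p=2$.*

Beyond [BSY, DM, D], these results give the regimes $s\downarrow0$ for $p>q$ and $s\downarrow s_0$ for $p<q$. They also give the cases $p\le1$ and $q=1$, in which the lower bound in (1.1) with $r=q$ is false. They hold for all $m$ and $r$, with matching examples in every case. We do not treat $q<1$, $q=\infty$ or $p=\infty$.

The use of mixed-norm Littlewood–Paley theory follows [D]. The formula for $E$ is a discrete counterpart of [D, Proposition 3.2]. For $p=q$, the formula for $W$ is closely related to the $K$-functional approach of [DM]. Frequency blocks also appear in the truncated spaces of [DT].

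## 2. Tools

Let $M$ be the Hardy–Littlewood maximal operator, and let $Gg=(\sum_j|\Delta_jg|^2)^{1/2}$. We use three known facts.

**(T1)** Let $1<p,q,\tau<\infty$, and let $\mu$ be counting measure or $dt/t$. Then $M$ is bounded on $L^p(\mathbb R^n;L^q(\mu;\ell^\tau))$. For families $g_t\in L^2$,

$$\|Gg_t\|_{L^p(L^q(\mu))}\approx\|g_t\|_{L^p(L^q(\mu))}.$$

These follow from the inequalities in $L^q(w)$, $w\in A_q$, of [AJ] and [K], by Fubini's theorem and extrapolation [R].

**(T2)** (Peetre's inequality [T, §1.3.1].) Put $\rho_0=\min(1,p)/2$. If $g\in\mathcal S$ has spectrum in $\{|\xi|\le C2^j\}$, then

$$g^*(x):=\sup_y\frac{|g(x-y)|}{(1+2^j|y|)^{n/\rho_0}}\lesssim \big(M|g|^{\rho_0}(x)\big)^{1/\rho_0}.$$

Note that $|2^{jn}\kappa(2^j\cdot)*g|\le C_\kappa g^*$ for $\kappa\in\mathcal S$. We write $a_j=2^{js}(\Delta_jf)^*$. Applying (T1) with exponents $p/\rho_0$, $q/\rho_0$, $2/\rho_0$, and the scalar maximal theorem, we get uniformly in $K$

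$$\|\beta_{K,q}(a)\|_p\lesssim X_K(f),\qquad \|\sup_ja_j\|_p\lesssim F_\infty(f).\tag{2.1}$$

**(T3)** Let $\mathcal Ng(x)=\sup_{l}\sup_{|y-x|\le2^{1-l}}|S_lg(y)|$. For $0<p,q<\infty$ and $\hat g_k\in C_c^\infty(\mathbb R^n\setminus\{0\})$,

$$\|(\mathcal Ng_k)\|_{L^p(\ell^q)}\lesssim\|(Gg_k)\|_{L^p(\ell^q)}.$$

The scalar inequality in $L^q(w)$, $w\in A_\infty$, is part of the identification $H^q_w=\dot F^{0,w}_{q,2}$ of weighted Hardy spaces [B]. The stated form follows by $A_\infty$ extrapolation [CMP, Theorem 2.1]. For $p,q>1$ it already follows from (T1), since $\mathcal Ng\lesssim Mg$.

For $\tau\ge1$, the quantity $\beta_{K,\tau}$ is shift invariant, and it is increasing and subadditive in $K$. In particular $F_q=X_1\le X_K\le KF_q$.

**Lemma 1.** *For every sequence $z$,*

$$\beta_{K,\tau}(z)\le K^{\frac1\tau+(\frac12-\frac1r)_+}\|z\|_{\ell^r}\quad(r\le\tau),\qquad \beta_{K,\tau}(z)\ge K^{\frac1\tau-(\frac1r-\frac12)_+}\|z\|_{\ell^r}\quad(r\ge\tau).$$

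*Proof.* Let $\lambda_k$ be the $\ell^r$ norm of $z$ on the window $(k,k+K]$. By Hölder's inequality, the $\ell^2$ norm on that window lies between $K^{-(1/r-1/2)_+}\lambda_k$ and $K^{(1/2-1/r)_+}\lambda_k$. On each residue class modulo $K$, the sequence $(\lambda_k)$ has $\ell^r$ norm $\|z\|_{\ell^r}$. Compare its $\ell^r$ and $\ell^\tau$ norms, and sum over the $K$ classes. ∎

## 3. Upper bounds

**Proposition 2.** *Let $s$ be admissible. If $p\ge q$, then $W(f)\lesssim X_N(f)$. If $p<q$, then $W(f)\lesssim X_N(f)+\|f^\sharp\|_p$ and $\|f^\sharp\|_p\lesssim\Theta F_\infty(f)$.*

*Proof.* Let $A_kg(x)$ be the average of $g$ over $B(x,2^{-k})$. Put

$$u_k=2^{ks}|f-S_kf|,\qquad v_k(x)=2^{k(s-m)}\sum_{|\alpha|=m}\sup_{|y-x|\le2^{-k}}|\partial^\alpha S_kf(y)|,$$

$$H=\|(u_k)\|_{\ell^q}+\|(v_k)\|_{\ell^q},\qquad T=\Big(\sum_kA_k(u_k^q)\Big)^{1/q}.$$

Split $f=S_kf+(f-S_kf)$. For $2^{-k-1}<m|h|\le2^{-k}$ this gives

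$$2^{ks}|\delta_h^mf(x)|\lesssim v_k(x)+\sum_{\nu=0}^mu_k(x+\nu h).$$

Integrating over these annuli, we obtain $Df\lesssim H+T$.

**Step 1: the term $H$.** We show that

$$\|H\|_p\lesssim X_N(f).\tag{3.1}$$

Let $Q_k=S_{k+K}-S_k$. First take $K=N_0$. Since $f-S_kf=\sum_{l\ge0}Q_{k+lK}f$ and $Ks\ge1$,

$$u_k\le\sum_{l\ge0}2^{-l}\,2^{(k+lK)s}|Q_{k+lK}f|.$$

Next take $K=N_1$. We have $\partial^\alpha S_kf=\sum_{l\ge1}\partial^\alpha Q_{k-lK}f$ and $K(m-s)\ge1$. Also $Q_i=S_{i+K+1}Q_i$ for every $i$. Hence

$$v_k\le\sum_{|\alpha|=m}\sum_{l\ge1}2^{-l}\,2^{(k-lK)(s-m)}\mathcal N(\partial^\alpha Q_{k-lK}f).$$

By Minkowski's inequality in $\ell^q$ and (T3), it suffices to bound

$$\big\|\big(2^{k(s-|\alpha|)}G(\partial^\alpha Q_kf)\big)_k\big\|_{L^p(\ell^q)}$$

in the two cases $\alpha=0$, $K=N_0$ and $|\alpha|=m$, $K=N_1$.

The operator $S_l\Delta_j$ is zero for $l\le j-2$ and equals $\Delta_j$ for $l\ge j+1$. Hence $|\partial^\alpha S_l\Delta_jf|\lesssim2^{j|\alpha|}(\Delta_jf)^*$ for all $l$. Moreover $\Delta_jQ_k=0$ unless $k\le j\le k+K+1$. In this range $2^{(j-k)(|\alpha|-s)}\lesssim1$ in both cases. Therefore

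$$2^{k(s-|\alpha|)}G(\partial^\alpha Q_kf)\lesssim\Big(\sum_{j=k}^{k+K+1}a_j^2\Big)^{1/2}.$$

Now (2.1) and $X_{K+2}\le3X_N$ give (3.1).

**Step 2: the term $T$ for $p\ge q$.** For $g\ge0$,

$$\int T^qg=\sum_k\int u_k^q\,A_kg\le\int H^q\,Mg.$$

Since $(p/q)'\in(1,\infty]$, duality gives $\|T\|_p\lesssim\|H\|_p$. This settles the case $p\ge q$.

From now on $p<q$. Then $s>s_0>0$, so geometric series with ratio $2^{-s}$ are uniformly bounded.

**Step 3: the bound for $f^\sharp$.** We use Hedberg's method [H]. Define $\rho$ by $n/\rho=s+n/q$, and let $g=\sup_ja_j$. Fix $B=B(x,2^{-k})$ and put $I=\|g\|_{L^\rho(2B)}$.

For $y\in B$ and $j>k$, we have $2^{js}|\Delta_jf(y)|\lesssim g(z)$ for all $z\in B(y,2^{-j})\subset2B$. Thus

$$|\Delta_jf(y)|\lesssim\min\big(2^{-js}g(y),\,2^{jn/q}I\big).$$

Summing the two geometric series gives $|f-S_kf|^q\lesssim g^\rho I^{q-\rho}$ on $B$. Hence $\|f-S_kf\|_{L^q(B)}\lesssim I$, and so $f^\sharp\lesssim(M g^\rho)^{1/\rho}$.

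For $t>1$ in a bounded range, the weak $(1,1)$ inequality gives $\int(Mh)^t\lesssim(t-1)^{-1}\int|h|^t$. Take $t=p/\rho=1+p(s-s_0)/n$ and use (2.1). This yields

$$\|f^\sharp\|_p^p\lesssim(s-s_0)^{-1}F_\infty(f)^p .$$

**Step 4: the term $T$ for $p<q$.** We use a Calderón–Zygmund argument in the spirit of [F]. The function $J=f^\sharp+\|(a_j)\|_{\ell^q}$ is lower semicontinuous. By (2.1) and Step 3,

$$\|J\|_p\lesssim\|f^\sharp\|_p+F_q(f)<\infty.$$

It suffices to prove $\|T\|_p\lesssim\|J\|_p$.

Fix $\lambda>0$. The set $\Omega=\{J>\lambda\}$ is open and has finite measure. Put $d(y)=\operatorname{dist}(y,\Omega^c)$. By Fubini's theorem,

$$\int_{\Omega^c}T^q\le\int_{\mathbb R^n}\sum_{k:\,2^{-k}\ge d(y)}u_k(y)^q\,dy.\tag{3.2}$$

Since $u_k\le\sum_{j>k}2^{(k-j)s}a_j$, the integrand is $\lesssim J(y)^q$. We use this bound on $\Omega^c$.

By Vitali's lemma, $\Omega$ is covered by balls $B_i=B(y_i,d_i/2)$ with $d_i=d(y_i)$ and $\sum_i|B_i|\le5^n|\Omega|$. Choose $x_i\in\Omega^c$ with $|x_i-y_i|=d_i$, and choose $k_i$ with $2d_i\le2^{-k_i}<4d_i$. Then $B_i\subset B(x_i,2^{-k_i})$.

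Let $y\in B_i$. Since $d(y)\ge d_i/2$, only indices $k\le k_i+2$ occur in (3.2). For these, $S_{k_i}-S_k$ is, up to sign, a sum of operators $\Delta_j$ with $k-1\le j\le k_i+2$. For such $j$ we have $2^{js}|\Delta_jf(y)|\lesssim a_j(x_i)$. Hence

$$u_k(y)\lesssim2^{(k-k_i)s}u_{k_i}(y)+\sum_{j\ge k-1}2^{(k-j)s}a_j(x_i).$$

Young's inequality now gives

$$\int_{B_i}\sum_{k\le k_i+2}u_k^q\lesssim|B_i|\Big(f^\sharp(x_i)^q+\sum_ja_j(x_i)^q\Big)\lesssim\lambda^q|B_i|.$$

Summing over $i$ and using Chebyshev's inequality, we obtain

$$|\{T>\lambda\}|\lesssim|\{J>\lambda\}|+\lambda^{-q}\int_{\{J\le\lambda\}}J^q.$$

Multiply by $\lambda^{p-1}$ and integrate. Since $p<q$, this gives $\|T\|_p\lesssim\|J\|_p$. ∎

## 4. Lower bounds and proof of Theorem B

For $\kappa\in\mathcal S$ define

$$R_k^\kappa f(x)=\int\kappa(h)\,\delta^m_{-2^{-k}h}f(x)\,dh.$$

Jensen's inequality and the bound $\sum_k2^{k(n+sq)}|\kappa(-2^kh)|\lesssim|h|^{-n-sq}$ give the pointwise estimate

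$$\|(2^{ks}R_k^\kappa f(x))_k\|_{\ell^q}\lesssim Df(x).\tag{4.1}$$

The symbol of $R_k^\kappa$ is $\sum_\nu c_\nu\hat\kappa(\nu2^{-k}\xi)$. Write $R_k=R_k^\varphi$, and write $R_k^\alpha=R_k^{\partial^\alpha\varphi}$ for $|\alpha|=m$. Since $\sum c_\nu=0$ and $\sum c_\nu\nu^m=m!$, these operators act as follows on the indicated frequencies:

$$\begin{aligned}&R_k=(-1)^m&&\text{on }|\xi|\ge\tfrac32\,2^k,\\ &R_k=0\quad\text{and}\quad R^\alpha_k=m!\,2^{-km}\partial^\alpha&&\text{on }|\xi|\le2^k/m.\end{aligned}\tag{4.2}$$

Fix an integer $b$ with $2^b\ge2m$.

**Proposition 3.** *Let $0<s<m$.*

1. *$F_q(f)\lesssim W(f)$.*
2. *If $p>1$, $1<\tau<\infty$ and $\tau\ge q$, then $N^{1/q-1/\tau}X_{N,\tau}(f)\lesssim W(f)$.*
3. *If $p>1$, then $\|f^\sharp\|_p\lesssim W(f)+\|H\|_p$.*

*Proof.* (1) Let $g_j=(R_{j-2}-R_{j+b})f$. By (4.2), $g_j$ has spectrum in $\{|\xi|\le2^{j+b+1}\}$, and $\Delta_jf=(-1)^m\Delta_jg_j$. So $|\Delta_jf|\lesssim g_j^*$. Apply (T2), (T1) and (4.1).

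(2) Suppose first that $N=N_0$. Put

$$g_k=\frac{2^{ks}}N\sum_{l=0}^{N-1}R_{k-l}f.$$

Since $2^{Ns}\lesssim1$, Young's inequality and (4.1) give

$$\|(g_k)\|_{\ell^\tau}\lesssim N^{1/\tau-1/q}Df.\tag{4.3}$$

By (4.2), $\Delta_jg_k=(-1)^m2^{ks}\Delta_jf$ for $j\ge k+2$. Hence

$$\Big(\sum_{j=k+2}^{k+N+1}|2^{js}\Delta_jf|^2\Big)^{1/2}\lesssim Gg_k.$$

Take $L^p(\ell^\tau)$ norms and use (T1) and (4.3).

Now suppose that $N=N_1$. For $|\alpha|=m$ put

$$g_k^\alpha=\frac{2^{ks}}N\sum_{l=0}^{N-1}2^{lm}R^\alpha_{k+l}f.$$

Since $2^{N(m-s)}\lesssim1$, these functions also satisfy (4.3). By (4.2),

$$\Delta_jg_k^\alpha=m!\,2^{k(s-m)}\partial^\alpha\Delta_jf\qquad(j\le k-b).$$

Dividing by $\sum_{|\alpha|=m}\xi^{2\alpha}$ on the spectrum of $\Delta_jf$ shows that $2^{jm}|\Delta_jf|\lesssim\sum_\alpha M(\partial^\alpha\Delta_jf)$. Therefore

$$2^{js}|\Delta_jf|\lesssim\sum_\alpha M(\Delta_jg_k^\alpha)\qquad(k-b-N<j\le k-b).$$

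Both parts of (T1), followed by (4.3), finish the proof.

(3) Let $y,z\in B=B(x,2^{-k})$ and $h=(y-z)/m$. Isolating the last term of $\delta_h^m(f-S_kf)(z)$ gives

$$u_k(y)\lesssim2^{ks}|\delta_h^mf(z)|+v_k(x)+\sum_{\nu<m}u_k\big(z+\tfrac\nu m(y-z)\big).$$

For $\nu<m$, the map $z\mapsto z+\frac\nu m(y-z)$ sends $B$ into $B$ and has Jacobian at least $m^{-n}$. Average over $z\in B$, and then take the $L^q$ average over $y\in B$. By Minkowski's inequality,

$$\big(A_k(u_k^q)\big)^{1/q}\lesssim A_k(Df)+v_k+A_ku_k.$$

Thus $f^\sharp\lesssim M(Df+H)+H$, which proves (3). ∎

**Proof of Theorem B.** The assertions about $W$ follow from Proposition 2, Proposition 3 with $\tau=q$, and (3.1).

For $E$, put $\Lambda=(-\Delta)^{1/2}$ and $e_t=t^{m-s}\Lambda^me^{-t\Lambda}f$. By (T1),

$$E(f)\approx\|Ge_t\|_{L^p(L^q(dt/t))}.$$

On $1/2\le|\xi|\le2$, each derivative of $|\xi|^me^{-\lambda|\xi|}$ is $O((1+\lambda)^{-m-1})$ for $\lambda>0$. Each derivative of its reciprocal is bounded for $0<\lambda\le2$. Apply this with $\lambda=2^jt$, where $2^{-k}\le t<2^{1-k}$. We get

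$$|\Delta_je_t|\lesssim\begin{cases}2^{-(k-j)(m-s)}a_j,&j\le k,\\2^{-(j-k)}a_j,&j>k,\end{cases}$$

and

$$2^{js}|\Delta_jf|\lesssim M(\Delta_je_t)\qquad(k-N_1<j\le k).$$

The second estimate and (T1) give $X_{N_1}\lesssim E$. In the first, the coefficient of $a_j$ is $\lesssim2^{-|l|}$ on the window $(k+lN_1,k+(l+1)N_1]$, for each $l\in\mathbb Z$. Summing over $l$ gives $\|Ge_t\|_{L^q(dt/t)}\lesssim\beta_{N_1,q}(a)$. Then (2.1) gives $E\lesssim X_{N_1}$. ∎

## 5. Proof of Theorem D

From now on, $s_1=(m+\max(0,s_0))/2$.

(a) The sets $Y_\nu=\{h:|x+\nu h|<|x|/(4m)\}$, $1\le\nu\le m$, are disjoint. For every $A>0$ and large $|x|$, the decay of $f$ and its derivatives gives

$$\delta^m_hf(x)=\sum_{\nu=1}^mc_\nu f(x+\nu h)\mathbf 1_{Y_\nu}(h)+O\big(|x|^{-A}\min(1,|h|)^m\big).$$

Substitute $y=x+\nu h$ on $Y_\nu$ and use dominated convergence. Uniformly for $s\in[s_0,s_1]$, we obtain

$$\lim_{|x|\to\infty}|x|^{n+sq}Df(x)^q=\sum_{\nu=1}^m\binom m\nu^q\nu^{sq}\,\|f\|_q^q.$$

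For these $s$, $Df$ is uniformly bounded. So a bounded set of $x$ contributes nothing to the limit of $(s-s_0)W(f)^p$. Finally, $(n+sq)p/q=n+p(s-s_0)$, and for each $R>0$,

$$\lim_{s\downarrow s_0}(s-s_0)\int_{|x|>R}|x|^{-n-p(s-s_0)}dx=\frac{|\mathbb S^{n-1}|}p.$$

This proves (a).

(b) Let $g=\Lambda^mf$, which is bounded, continuous and in $L^p$. As $s\uparrow m$,

$$q(m-s)\int_0^1t^{q(m-s)}|P_t*g|^q\,\frac{dt}t\longrightarrow|g|^q$$

pointwise, and the left side is at most $(Mg)^q$. For $s\ge m/2$, the contribution of $t>1$ to $E(f)$ is bounded by the value of $E(f)$ at $s=m/2$. That value is finite by Theorem B. Dominated convergence gives the limit.

Let $m=1$. For $p=2$, Plancherel's theorem gives $\|\Lambda f\|_2=\|\nabla f\|_2$. Conversely, suppose $\|\Lambda f\|_p=C\|\nabla f\|_p$ for all $f\in\mathcal S$. Take $f=u(x_1)\chi(x'/R)$ with $\hat u\in C_c^\infty(\mathbb R\setminus\{0\})$ and $0\ne\hat\chi\in C_c^\infty$, omitting $\chi$ if $n=1$.

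Rescale $x'$ and let $R\to\infty$. The symbol $(\xi_1^2+R^{-2}|\xi'|^2)^{1/2}$ converges smoothly to $|\xi_1|$ on the spectrum. Hence $\|\mathcal Hu'\|_p=C\|u'\|_p$, where $\mathcal H$ is the Hilbert transform on $\mathbb R$. By density and $\mathcal H^2=-I$, we get $C=1$, so $\mathcal H$ is an isometry of $L^p(\mathbb R)$. Its norm is $\cot\frac{\pi}{2\max(p,p')}$ by [Pi]. Thus $p=2$. ∎

## 6. Proofs of Theorem A and Corollary C

Proposition 2 and Lemma 1 give the upper bound for $U_r$. Proposition 3(1) gives $L_r\gtrsim1$ for $r\ge q$. If also $p,r>1$, choose a finite $\tau>1$ with $q\le\tau\le r$. Proposition 3(2) and Lemma 1 then give $L_r\gtrsim N^{1/q-(1/r-1/2)_+}$. It remains to construct matching examples.

### 6.1 Lacunary sums

Fix $0\ne\chi\in\mathcal S$ with spectrum in $B(0,1/4)$. For a finite nonempty set $\Gamma\subset\{1,2,\dots\}$, let

$$f_\Gamma=\sum_{j\in\Gamma}2^{-js}e^{i2^jx_1}\chi.$$

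Then $|2^{js}\Delta_jf_\Gamma|=\mathbf 1_\Gamma(j)|\chi|$, so $F_r(f_\Gamma)=|\Gamma|^{1/r}\|\chi\|_p$. We have shown that $W$ and $F_q$ are equivalent for fixed $s$. Letting $|\Gamma|\to\infty$ gives $U_r=\infty$ for $r>q$ and $L_r=0$ for $r<q$.

Now let $\Gamma\subset\{1,\dots,N\}$. We claim that

$$N^{1/q}|\Gamma|^{1/2}\lesssim W(f_\Gamma)\lesssim N^{1/q}|\Gamma|^{1/2}+\Theta.\tag{6.1}$$

The upper bound follows from Proposition 2, since at most $2N$ windows of length $N$ meet $\Gamma$.

For the lower bound we apply (4.1) and (4.2). If $N=N_0$, put $g=f_\Gamma$ and use $R_k$ for $k\le0$. Otherwise put $g=\partial_1^mf_\Gamma$ and use $R_k^\alpha$ with $\alpha=(m,0,\dots,0)$ for $k\ge N+b$. In both cases $Df_\Gamma\gtrsim N^{1/q}|g|$.

Plancherel's theorem gives $\|g\|_2\approx|\Gamma|^{1/2}$. Also $|\Delta_jg|\lesssim\mathbf 1_\Gamma(j)\sum_{l\le m}|\partial_1^l\chi|$. So the Littlewood–Paley inequality gives $\|g\|_t\lesssim|\Gamma|^{1/2}$ for $1<t<\infty$. Choose $t$ so that $2$ lies between $p$ and $t$, with $t\ne2$. Hölder's inequality then gives $\|g\|_p\gtrsim|\Gamma|^{1/2}$, which proves (6.1).

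Taking $|\Gamma|=1$ and $|\Gamma|=N$ yields $U_r\gtrsim N^{1/q+(1/2-1/r)_+}$. For $p<q$, Theorem D(a) applied to $e^{2ix_1}\chi$ gives $U_r\gtrsim\Theta$ near $s_0$. Away from $s_0$ we have $\Theta\lesssim1$. This proves the formula for $U_r$.

The same two choices of $\Gamma$ give

$$L_r\lesssim N^{\frac1q-(\frac1r-\frac12)_+}\qquad\text{if }p\ge q\text{ or }s\ge s_1.\tag{6.2}$$

### 6.2 Periodic test functions

Assume from now on that $r\ge q$. Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, with normalized measure. We regard functions on $\mathbb T$ as functions of $x_1$ on $\mathbb R^n$, and write $\Phi_rw=\|(2^{js}\Delta_jw)_j\|_{\ell^r}$.

**Lemma 4.** *For admissible $s$ and $w\in C^\infty(\mathbb T)$,*

$$L_r(s)\,\|\Phi_rw\|_{L^p(\mathbb T)}\le\|Dw\|_{L^p(\mathbb T)}.$$

*Proof.* In this proof, constants $C$ may depend on $s$ and $w$. Let $\chi_R=\chi(\cdot/R)$ for $R\ge1$, and put $f_R=w\chi_R$ and $\omega(x)=(1+|x|)^{-(n+1)/p}$. The discrete Leibniz formula reads

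$$\delta^m_hf_R(x)=\sum_{l=0}^m\binom ml\delta^l_h\chi_R(x)\,\delta_h^{m-l}w(x+lh).$$

For $|h|\le R$ it gives

$$|\delta_h^mf_R(x)-\chi_R(x)\delta_h^mw(x)|\le C\min(1,|h|)^{m-1}\min(1,|h|/R)\,\omega(x/R).$$

By dominated convergence, the right side has norm $o(1)\,\omega(x/R)$ in $L^q(|h|^{-n-sq}dh)$ as $R\to\infty$.

The region $|h|>R$ contributes at most $CR^{-s}Z(x/R)$ to $Df_R(x)$, where

$$Z(x)^q=\sum_{\nu=0}^m\int_{|h|>1}\frac{|\chi(x+\nu h)|^q}{|h|^{n+sq}}\,dh\le C(1+|x|)^{-n-sq}.$$

Since $s>s_0$, we have $Z\in L^p$. Hence

$$\limsup_{R\to\infty}R^{-n/p}W(f_R)\le\lim_{R\to\infty}R^{-n/p}\|\chi_RDw\|_p=\|\chi\|_p\|Dw\|_{L^p(\mathbb T)}.$$

For each $j$ we also have $|\Delta_jf_R-\chi_R\Delta_jw|\le C_jR^{-1}\omega(\cdot/R)$. Use this for finitely many $j$, and then apply monotone convergence. This gives

$$\liminf_{R\to\infty}R^{-n/p}F_r(f_R)\ge\|\chi\|_p\|\Phi_rw\|_{L^p(\mathbb T)}.$$

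The lemma follows. ∎

For $w=e^{ix_1}$ we have $\Phi_rw=1$ and $Dw\lesssim N^{1/q}$, so $L_r\lesssim N^{1/q}$. In the case omitted from (6.2), namely $p<q$ and $s<s_1$, we have $N\approx1$. So the bound in (6.2) always holds. It remains to prove $L_r\lesssim1$ when $p\le1$ or $r=1$.

### 6.3 The case $p\le1$

By Lemma 4, the following suffices.

**Lemma 5.** *If $p\le1$ and $s$ is admissible, there is $w\in C^\infty(\mathbb T)$ with*

$$0<\|Dw\|_{L^p(\mathbb T)}\lesssim\|\Phi_\infty w\|_{L^p(\mathbb T)}.$$

*Proof.* Fix $0\le\eta\in C_c^\infty(-1,1)$ with integral $1$, and put $\eta_\varepsilon=\varepsilon^{-1}\eta(\cdot/\varepsilon)$. Let $\psi$ be the kernel of $\Delta_0$.

*Case 1: $s\ge m-\frac12$.* Put $\sigma=s-m+1\in[\frac12,1)$. Let $V$ be the periodic function of mean zero with $V^{(m-1)}=\operatorname{sgn}\sin x_1$, and let $w_\varepsilon=V*\eta_\varepsilon$. Then

$$|\delta_h^mw_\varepsilon|\lesssim\min\big(|h|^{m-1},|h|^m/\varepsilon\big),$$

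so $Dw_\varepsilon\le C_s\varepsilon^{-\sigma}$ everywhere.

Let $d=\operatorname{dist}(x_1,\pi\mathbb Z)$. On $\{d>\varepsilon\}$, the function $w_\varepsilon$ is locally a polynomial of degree less than $m$. If $d>2\varepsilon$, the difference therefore vanishes for $m|h|<d/2$, and so $Dw_\varepsilon\lesssim d^{-\sigma}$. Since $\sigma p<1$,

$$\limsup_{\varepsilon\to0}\|Dw_\varepsilon\|^p_{L^p(\mathbb T)}\lesssim(1-\sigma p)^{-1}.$$

Define $\zeta\in\mathcal S(\mathbb R)$ by $\hat\zeta(t)=(it)^{1-m}\hat\psi(te_1)$. As $j\to\infty$,

$$2^{j(m-1)}\Delta_jV(2^{-j}y)=\int\zeta(y-z)\operatorname{sgn}\sin(2^{-j}z)\,dz\longrightarrow(\zeta*\operatorname{sgn})(y)$$

locally uniformly. The limit has derivative $2\zeta\not\equiv0$. Choose a compact interval $I\not\ni0$ on which the limit does not vanish, so short that the intervals $2^{-j}I$ are disjoint.

There is $j_0$, independent of $s$, such that $2^{js}|\Delta_jV|\gtrsim2^{j\sigma}$ on $2^{-j}I\subset(-\pi,\pi)$ for $j\ge j_0$. By Fatou's lemma,

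$$\liminf_{\varepsilon\to0}\|\Phi_\infty w_\varepsilon\|_{L^p(\mathbb T)}^p\gtrsim\sum_{j\ge j_0}2^{-j(1-\sigma p)}\approx(1-\sigma p)^{-1}.$$

Take $w=w_\varepsilon$ with $\varepsilon$ small.

*Case 2: $s<m-\frac12$ and $p<q$.* Here $N\approx1$, and $w=e^{ix_1}$ works.

*Case 3: $s<m-\frac12$ and $p=q=1$.* Let $w_\varepsilon$ be the periodization of $\eta_\varepsilon$. Then $\|\delta_h^mw_\varepsilon\|_{L^1(\mathbb T)}\lesssim\min(1,|h|/\varepsilon)^m$, so $\|Dw_\varepsilon\|_{L^1(\mathbb T)}\lesssim\varepsilon^{-s}/s$.

Now define $\zeta$ by $\hat\zeta(t)=\hat\psi(te_1)$. Then

$$2^{-j}\Delta_jw_\varepsilon(2^{-j}y)=\sum_{l\in\mathbb Z}\int\zeta(y-2^{j+1}\pi l-2^j\varepsilon z)\,\eta(z)\,dz.$$

This tends to $\zeta(y)$ locally uniformly as $j\to\infty$ and $2^j\varepsilon\to0$. Choosing $I$ and $j_0$ as in Case 1, we get

$$\|\Phi_\infty w_\varepsilon\|_{L^1(\mathbb T)}\gtrsim\sum_{j_0\le j\le\log_2(1/\varepsilon)-j_0}2^{js}\gtrsim\varepsilon^{-s}/s$$

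once $\varepsilon$ is small enough. ∎

### 6.4 The case $q=r=1<p$

Every $s\in(0,m)$ is admissible for the pair of exponents $(1,1)$. So Lemma 5 gives $w$ with

$$0<\|Dw\|_{L^1(\mathbb T)}\lesssim\|\Phi_1w\|_{L^1(\mathbb T)}.$$

The Fourier series of $w$ converges in $C^m$. By Fatou's lemma we may therefore take $w$ to be a trigonometric polynomial. Choose an integer $J$ such that $\Delta_jw=0$ unless $0\le j<J$, and put

$$w_K(x)=\frac1K\sum_{l=0}^{K-1}2^{-lJs}w(2^{lJ}x).$$

The summands occupy disjoint sets of Littlewood–Paley indices. By scaling,

$$\Phi_1w_K=\frac1K\sum_{l=0}^{K-1}(\Phi_1w)(2^{lJ}\cdot),\qquad Dw_K\le\frac1K\sum_{l=0}^{K-1}(Dw)(2^{lJ}\cdot).$$

The map $x_1\mapsto2^Jx_1$ is ergodic on $\mathbb T$, and $\Phi_1w$ and $Dw$ are bounded. By the ergodic theorem, the two averages converge in $L^p(\mathbb T)$ to the constants $\|\Phi_1w\|_{L^1(\mathbb T)}$ and $\|Dw\|_{L^1(\mathbb T)}$. Apply Lemma 4 to $w_K$ and let $K\to\infty$. This gives $L_1\lesssim1$ and completes the proof of Theorem A. ∎

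**Proof of Corollary C.** If $s\ge s_1$, then $N=N_1$ and $\Theta\lesssim1$. Since $F_\infty\le X_N$, Theorem B gives $W\approx E$. If $s<s_1$, then $N_1\approx1$ and $N\approx1/s$. So $E\approx F_q$, and Theorem A with $r=q$ gives both formulas. ∎

**Remark.** The hypotheses in the description of $W$ in Theorem B cannot be relaxed. By Lemma 1, $X_N\ge N^{1/\max(2,q)}F_q$. If $p\le1$ or $q=1$, then $L_q\approx1$, so $X_N\lesssim W$ fails. By Theorem D(a), the term $\|f^\sharp\|_p$ cannot be dropped when $p<q$.

## References

[AJ] K. F. Andersen, R. T. John, *Weighted inequalities for vector-valued maximal functions and singular integrals*, Studia Math. 69 (1980).

[B] H.-Q. Bui, *Weighted Besov and Triebel spaces: interpolation by the real method*, Hiroshima Math. J. 12 (1982).

[BSY] D. Brazke, A. Schikorra, P.-L. Yung, *Bourgain–Brezis–Mironescu convergence via Triebel–Lizorkin spaces*, arXiv:2109.04159.

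[CMP] D. Cruz-Uribe, J. M. Martell, C. Pérez, *Extrapolation from $A_\infty$ weights and applications*, J. Funct. Anal. 213 (2004).

[D] A. Dughayshim, *Asymptotic behaviour of fractional seminorms*, arXiv:2408.16894.

[DM] Ó. Domínguez, M. Milman, *Bourgain–Brezis–Mironescu–Maz'ya–Shaposhnikova limit formulae for fractional Sobolev spaces via interpolation and extrapolation*, arXiv:2111.06297.

[DT] Ó. Domínguez, S. Tikhonov, *Truncated smooth function spaces*, arXiv:2211.01529.

[F] C. Fefferman, *Inequalities for strongly singular convolution operators*, Acta Math. 124 (1970).

[H] L. I. Hedberg, *On certain convolution inequalities*, Proc. Amer. Math. Soc. 36 (1972).

[HLYY1] P. Hu, Y. Li, D. Yang, W. Yuan, *A sharp localized weighted inequality related to Gagliardo and Sobolev seminorms and its applications*, Adv. Math. 481 (2025); corrected version, arXiv:2601.09094.

[HLYY2] P. Hu, Y. Li, D. Yang, W. Yuan, *Fractional Gagliardo–Nirenberg inequalities: pointwise estimates, sharp asymptotics, and optimal target spaces*, arXiv:2608.06813.

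[K] D. S. Kurtz, *Littlewood–Paley and multiplier theorems on weighted $L^p$ spaces*, Trans. Amer. Math. Soc. 259 (1980).

[Mo] K. Mohanta, *Bourgain–Brezis–Mironescu formula for $W^{s,p}_q$-spaces in arbitrary domains*, Calc. Var. Partial Differential Equations (2024).

[Pi] S. K. Pichorides, *On the best values of the constants in the theorems of M. Riesz, Zygmund and Kolmogorov*, Studia Math. 44 (1972).

[Pr] M. Prats, *Measuring Triebel–Lizorkin fractional smoothness on domains in terms of first-order differences*, arXiv:1804.05780.

[R] J. L. Rubio de Francia, *Factorization theory and $A_p$ weights*, Amer. J. Math. 106 (1984).

[Se] A. Seeger, *A note on Triebel–Lizorkin spaces*, Banach Center Publ. 22 (1989).

[St] E. M. Stein, *The characterization of functions arising as potentials*, Bull. Amer. Math. Soc. 67 (1961).

[T] H. Triebel, *Theory of Function Spaces*, Birkhäuser, 1983.

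[Wa] L. Wang, *A weak inequality in fractional homogeneous Sobolev spaces*, arXiv:2312.14662.
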